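\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GN}{\mathsf{GN}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Tall trees and late winners in networks with non-linear preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the growing tree in which each new node links to an old node with probability proportional to a function $f$ of its in-degree. For every non-decreasing $f$, either the limit tree almost surely has infinite height, or its height $H$ satisfies
\[
\P(H\ge h)\sim C\mu^{h}h^{-f(0)/f(1)}/(h-1)!,
\]
with constants that we identify. This answers a question of Oliveira and Spencer. For $f(x)=(x+1)^p$ with $p>1/2$, one node eventually keeps the largest degree forever. We find the probability that this node is not among the first $n$. Its negative logarithm has order $(\log n)^{1/(1-p)}$ for $p<1$, order $n^{1/3}$ for the Barab\'asi--Albert tree, and order $\sqrt{n\log n}$ for $p>1$. The leading constant is determined in all three regimes.
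\end{abstract}

\section{Introduction}

In a network that grows by preferential attachment, early accidents have lasting effects. A node that collects a few extra links at the start collects links faster ever after. Some features of the network therefore never average out: they settle at random values, and a full description must say how those values are distributed.

Barab\'asi and Albert \cite{BA} proposed the rule in which a node attracts links at a rate proportional to its degree. In the Growing Network ($\GN$) model of Krapivsky and Redner \cite{KR}, the rate is a general function $f$ of the in-degree, called the \emph{attachment kernel}. The main example is $f(x)=(x+1)^p$. For $p>1$, Oliveira and Spencer \cite{OS} determined which infinite trees can occur as the limit $T_\infty$ of this process. Each of them has finite height and exactly one node of infinite degree. They left open the distribution of these features, and asked in particular for the tail of the height.

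Later work sharpened the almost sure picture. Sethuraman and Venkataramani \cite{SV} found the growth rates of the degree counts. Iyer and Lodewijks \cite{IL} and Lodewijks \cite{L} gave criteria, for more general kernels, for $T_\infty$ to contain a node of infinite degree, an infinite path, or infinitely many copies of a given subtree. For linear and sub-linear kernels the height of the $n$-node tree grows like $\log n$; see \cite{Pittel,Moench}. None of these results gives the tail of the height of $T_\infty$.

Our first theorem does so for all non-decreasing kernels. Multiplying $f$ by a constant does not change the model, so we take $f(0)=1$ and write $\kappa=f(1)$. Run the process in continuous time, with a node of in-degree $j$ gaining children at rate $f(j)$. Start from a lone node that is treated as if it already had one child, and let $\tau$ be the time at which the tree becomes infinite. Put
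\[
\mu=\E_1[\tau],\qquad L=\lim_{t\to\infty}e^{\kappa t}\,\P_1(\tau>t),
\]
where the subscript records the starting degree.

\begin{theorem}\label{thm:height}
Let $f$ be non-decreasing with $f(0)=1$, and let $H$ be the height of $T_\infty$.
\begin{enumerate}
\item[(i)] If $\liminf_n \log f(n)/\log n\le1$, then $H=\infty$ almost surely.
\item[(ii)] Otherwise $\mu$ and $L$ are finite and positive, and as $h\to\infty$,
\[
\P(H\ge h)\sim\Gamma\Big(1+\frac1\kappa\Big)L^{1-1/\kappa}(\kappa\mu)^{1/\kappa}\;\frac{\mu^{h-1}}{(h-1)!\;h^{1/\kappa}}.
\]
\end{enumerate}
\end{theorem}

For $f(x)=(x+1)^p$ with $p>1$, the tail is thus asymptotic to a constant times $\mu^hh^{-2^{-p}}/(h-1)!$, where $2^{-p}\le\mu\le\zeta(p)-1$. Part (i) is close in spirit to the subtree criteria of \cite{IL}. It is included to show that part (ii) covers every case in which the height is finite.

The second feature we study is the identity of the winner. For every $p>1/2$ there is a \emph{persistent hub}, a node that has the largest degree at all large times. Results of this type begin with Dereich and M\"orters \cite{DM}, for a related model, and were proved for the $\GN$ model in \cite{OS,Galashin,BB,Iyer}. For $p\le1/2$ there is no such node \cite{BB,Iyer}. Let $R$ be the number of nodes born before the hub. The tail of $R$ measures the advantage of arriving early. Krapivsky and Redner \cite{KRlead} studied the index of the leading node by simulation and heuristics, and tail estimates are known for balls-in-bins processes with a fixed number of bins \cite{Oliveira,GG}. We know of no earlier determination of the tail of $R$, even for $p=1$.

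For $p>1/2$ with $p\ne1$, set $K_p=\pi/|\sin(\pi/p)|$. For $p>1$, set
\[
b_p=\Big(\frac{(p-1)K_p}{p}\Big)^{p/(p-1)}.
\]
For $p<1$, let $\alpha_p>0$ be the solution of $\sum_{j\ge1}\prod_{i=1}^{j}i^p/(i^p+\alpha_p)=1$.

\begin{theorem}\label{thm:hub}
Let $f(x)=(x+1)^p$. As $n\to\infty$,
\[
-\log\P(R\ge n)\sim
\begin{cases}
(1-p)\,(p/K_p)^{p/(1-p)}\,\big(\alpha_p^{-1}\log n\big)^{1/(1-p)}, & 1/2<p<1,\\[4pt]
\big(9\pi^2n/2\big)^{1/3}, & p=1,\\[4pt]
\sqrt{2(p-1)\,b_p\,n\log n}, & p>1.
\end{cases}
\]
\end{theorem}

For example, when $p=2$ the probability is $\exp\big(-(\pi+o(1))\sqrt{n\log n/2}\,\big)$. The theorem covers the whole range of $p$ in which a hub exists, and the tail is never exponential. This may be unexpected for $p>1$. There the leader typically has almost all of the first $n$ links, and overtaking such a leader is exponentially unlikely. The proof exhibits a much cheaper scenario. About $\sqrt{n/\log n}$ rivals share the first $n$ links almost equally, and a newcomer then overtakes all of them.

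Our proofs use the exponential embedding, which goes back to Athreya and Karlin \cite{AK} and to Rubin (see \cite{Davis}), and which was applied to this model in \cite{OS,RTV}. For Theorem~\ref{thm:height} we decompose the tree along the ancestral line of the first node of depth $h$, as is customary in branching processes. The difficulty is that the expected number of nodes of depth $h$ is infinite, because any node may explode. We show that the resulting singularity affects only the last few generations of the line. For Theorem~\ref{thm:hub} with $p>1$, the main step is a sharp exponential moment bound for the size of the tree shortly before it explodes.

Sections~\ref{sec:prelim} and~\ref{sec:def} fix notation and define the process. Section~\ref{sec:emb} presents the embedding and three lemmas on exponential variables. Theorem~\ref{thm:height} is proved in Section~\ref{sec:height}, and Theorem~\ref{thm:hub} in Sections~\ref{sec:super} and~\ref{sec:sub}. Section~\ref{sec:concl} lists open questions. The three lemmas are proved in the Appendix.

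\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic ingredients}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $f$ and on fixed auxiliary parameters. We use two classical results.

\medskip\noindent{\sc Exponential Tauberian theorems} \cite[Section 4.12]{BGT}. Suppose that $\log\E e^{\theta Y}\sim K\theta^r$ as $\theta\to\infty$, with $r>1$. Then
\[
-\log\P(Y>y)\sim\sup_{\theta>0}(\theta y-K\theta^r)\qquad(y\to\infty).
\]
Suppose that $\rho\ge0$ and $-\log\E e^{-\theta\rho}\sim K\theta^r$ as $\theta\to\infty$, with $0<r<1$. Then
\[
-\log\P(\rho\le s)\sim\sup_{\theta>0}(K\theta^r-\theta s)\qquad(s\to0).
\]

\noindent{\sc Harris's inequality} \cite[Chapter 20]{LP}. Events for a Poisson process that are preserved by adding points are positively correlated.

\subsection{Tree terminology}

Trees are rooted. The \emph{degree} of a node is its number of children, and its \emph{depth} is its distance from the root. The \emph{height} of a tree is the supremum of the depths. The \emph{subtree} of a node consists of that node and its descendants. Nodes are labelled by finite sequences of positive integers. The root has the empty label, and $aj$ is the $j$th child of $a$.

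\section{Definition of the $\GN$ process}\label{sec:def}

Fix a kernel $f:\{0,1,2,\dots\}\to(0,\infty)$. The tree $T_0$ consists of the root $v_0$. Given $T_{n-1}$, a new node $v_n$ chooses its parent $v\in T_{n-1}$ with probability proportional to $f(\deg v)$. The result is $T_n$, and $T_\infty=\bigcup_nT_n$.

\begin{fact}\label{fact:hub}
Let $f(x)=(x+1)^p$ with $p>1/2$. Almost surely there is a unique node $v_R$ whose degree is maximal in $T_n$ for all large $n$. If $p>1$, it is the only node of infinite degree in $T_\infty$.
\end{fact}

For $p>1$ this follows from \cite[Theorem 1.2]{OS}. For $p\le1$ it is a case of the result of \cite{Iyer} that a unique persistent hub exists whenever $\sum_jf(j)^{-2}<\infty$ and $f(j)\le C(j+1)$.

\section{Exponential embedding}\label{sec:emb}

\subsection{The construction}

Give every label $a$ a sequence of \emph{clocks} $X(a,0),X(a,1),\dots$. All clocks are independent, and $X(a,j)$ is exponential with rate $f(j)$. For a generic sequence $X_0,X_1,\dots$ of clocks, write
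\[
A_j=\sum_{i<j}X_i,\qquad \rho_j=\sum_{i\ge j}X_i,\qquad \xi(u)=\sup\{j:A_j\le u\},\qquad F(s)=\P(\rho_0\le s).
\]
The root is born at time $0$, and $aj$ is born at time $\B(aj)=\B(a)+A_j(a)$. Thus a node of age $u$ has degree $\xi(u)$. We say that $a$ \emph{explodes} at time $\B(a)+\rho_0(a)$.

Let $0=\sigma_0<\sigma_1<\cdots$ be the successive birth times, and let $\tau=\lim_n\sigma_n$. By lack of memory, the trees seen at the times $\sigma_n$ form the $\GN$ process, and $T_\infty$ consists of the nodes born before $\tau$. We call $\tau$ the explosion time of the tree. No node explodes before $\tau$, and a node of infinite degree in $T_\infty$ explodes exactly at $\tau$. We write $\P_j$ for the law of the process in which the root uses the rates $f(j),f(j+1),\dots$, and $\P=\P_0$.

A superscript $(n)$ refers to the clocks of $v_n$. The label of $v_n$ and the time $\sigma_n$ are determined by the clocks of $v_0,\dots,v_{n-1}$. Hence the clock sequences of $v_0,v_1,\dots$ are i.i.d., and the sequence of $v_n$ is independent of the earlier sequences and of $\sigma_n$.

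\subsection{Three useful lemmas}

\begin{lemma}\label{lem:basic}
(a) For every kernel and every $k\ge1$, both $\P(\sigma_k\le u)$ and $\P(X_1+\dots+X_k\le u)$ are at most $C_ku^k$.

(b) If $f(j)\ge c(j+1)^p$ with $p>1$, then $\P(\rho_j>s)\le C\exp(-c'(j+1)^{p-1}s)$ for all $j,s\ge0$.
\end{lemma}

\begin{lemma}\label{lem:super}
Let $f(x)=(x+1)^p$ with $p>1$, and put $s(d)=d^{1-p}/(p-1)$.

(a) As $d\to\infty$, $-\log F(s(d))\sim b_pd$.

(b) We have $\E\rho_j\le s(j)$, and $\rho_j/s(j)\to1$ in probability. For each $\delta>0$ there is $c>0$ such that $\P(\rho_j>s(d))\le e^{-cj}$ whenever $j\ge(1+\delta)d$.
\end{lemma}

\begin{lemma}\label{lem:sub}
Let $f(x)=(x+1)^p$ with $1/2<p<1$.

(a) The series $Y=\sum_{j\ge0}(1/f(j)-X_j)$ converges almost surely, and as $y\to\infty$,
\[
-\log\P(Y>y)\sim(1-p)(p/K_p)^{p/(1-p)}y^{1/(1-p)}.
\]

(b) For each $\alpha>0$ there is $C$ such that, for all $j\ge0$,
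\[
\E\exp\Big(\frac14\sum_{i\ge1}e^{-\alpha(X_j+\dots+X_{j+i-1})}\Big)\le e^{C(j+1)}.
\]
\end{lemma}

\section{The height of the infinite tree}\label{sec:height}

In this section $f$ is non-decreasing, $f(0)=1$ and $\kappa=f(1)\ge1$. Part (i) of Theorem~\ref{thm:height} is proved in Subsection~\ref{sub:inf}. Until then we assume the hypothesis of part (ii). It says that $f(j)\ge c(j+1)^p$ for some $p>1$. Put $\gamma=1/(p-1)$ and
\[
q_j(t)=\P_j(\tau>t),\qquad Q(t)=\int_0^tq_1(u)\,du,\qquad \chi=\kappa\,q_0q_2/q_1 .
\]
Thus $\mu=Q(\infty)$. We split the proof into two lemmas.

\begin{lemma}\label{lem:q}
The functions $q_j$ are continuous, and $e^{-f(j)t}\le q_j(t)\le q_{j-1}(t)$. Moreover $\mu<\infty$, $q_0(t)\le Ce^{-t}$, and
\[
e^{\kappa t}q_1(t)\uparrow L=\exp\int_0^\infty\chi(u)\,du<\infty,\qquad \sum_{j\ge2}q_j(s)\le C(1+s^{-\gamma})\,q_1(s).
\]
\end{lemma}

Let $\vartheta_h$ be the birth time of the first node of depth $h$ in $T_\infty$, with $\vartheta_h=\infty$ if there is none. On $(0,\infty)$ its law has a density $\pi_h$, as we shall see, and $\P(H\ge h)=\int_0^\infty\pi_h(t)\,dt$. Define $\psi_h$ by
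\[
\pi_h(t)=\psi_h(t)\,\frac{e^{-t}Q(t)^{h-1}}{(h-1)!}.
\]

\begin{lemma}\label{lem:psi}
There is $r$ such that $\psi_h(t)\le C$ for all $h\ge r$ and $t>0$. If $t_h\to\infty$ and $t_h=O(\log h)$, then $\psi_h(t_h)\to L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:height}(ii)]
Substituting $t=\kappa^{-1}\log h+x$ gives
\[
\P(H\ge h)=\frac{\mu^{h-1}}{(h-1)!\,h^{1/\kappa}}\int_{t>0}\psi_h(t)\,e^{-x}\Big(\frac{Q(t)}\mu\Big)^{h-1}dx .
\]
By Lemma~\ref{lem:q}, $\mu-Q(t)$ is at least $e^{-\kappa t}/\kappa$ and is asymptotic to $Le^{-\kappa t}/\kappa$. So the integrand is at most $Ce^{-x}\exp(-e^{-\kappa x}/(2\kappa\mu))$, and it converges to $Le^{-x}\exp(-Le^{-\kappa x}/(\kappa\mu))$. The integral of this limit over $\mathbb R$ is $L\,\Gamma(1+1/\kappa)(\kappa\mu/L)^{1/\kappa}$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:q}}

With probability $e^{-f(j)t}$ nothing happens before time $t$. Raising the starting degree makes every birth earlier, under the obvious coupling, so $q_{j+1}\le q_j$. Since $\tau$ is at most the explosion time of the root, Lemma~\ref{lem:basic}(b) gives
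\begin{equation}\label{eq:qj}
q_j(t)\le C\exp(-c(j+1)^{p-1}t).
\end{equation}
In particular $\mu<\infty$. Conditioning on the first birth yields
\[
q_j(t)=e^{-f(j)t}+\int_0^tf(j)e^{-f(j)(t-u)}q_0(u)q_{j+1}(u)\,du .
\]
Hence $q_j$ is continuous and $q_j'=f(j)(q_0q_{j+1}-q_j)$. For $j=0$ this gives $e^tq_0(t)=e^{Q(t)}\le e^\mu$. For $j=1$ it gives $e^{\kappa t}q_1(t)=\exp\int_0^t\chi$, and $\chi\le\kappa q_0$ is integrable.

For $s\le1$, the last claim follows by summing \eqref{eq:qj}, since $q_1(s)\ge e^{-\kappa}$. For $s\ge1$, choose $j_0$ with $cj_0^{p-1}\ge2\kappa$. Use $q_j\le q_1$ for $j<j_0$. For $j\ge j_0$, use \eqref{eq:qj} and $q_1(s)\ge e^{-\kappa s}$. \qed

\subsection{A recursion for the first node of depth $h$}

Let $q_j^h(t)$ be the $\P_j$-probability that $\tau>t$ and that the tree at time $t$ has height less than $h$. Clearly $\pi_1(t)=e^{-t}$, so $\psi_1=1$.

Let $h\ge2$. Suppose that $\vartheta_h=t$, and that the node born at time $t$ descends from the $(j+1)$st child of the root, which was born at time $t-s$. This happens exactly when the following three conditions hold.
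\begin{itemize}
\item The subtree of that child first reaches height $h-1$ at age $s$, before it explodes.
\item At time $t$, the subtrees of the $j$ older children have not exploded and have height less than $h-1$.
\item The root, restarted from degree $j+1$ at time $t-s$, produces neither an explosion nor a node of depth $h$ within time $s$.
\end{itemize}
Given $A_1,\dots,A_{j+1}$, these events are independent. By induction $\vartheta_h$ has a density, and
\begin{equation}\label{eq:rec}
\pi_h(t)=\int_0^tk_h(t,s)\,\pi_{h-1}(s)\,ds,\qquad k_h(t,s)=\sum_{j\ge0}w_{h,j}(t,s)\,q^h_{j+1}(s).
\end{equation}
Here $w_{h,j}(t,s)$ is the density of $A_{j+1}$ at $t-s$, multiplied by the conditional expectation of $\prod_{i=1}^jq_0^{h-1}(t-A_i)$ given $A_{j+1}=t-s$. Let $\varphi_j$ be the density of $X_1+\dots+X_j$. Then $w_{h,0}=e^{-(t-s)}$, and for $j\ge1$,
\begin{equation}\label{eq:w}
w_{h,j}(t,s)\le\int_s^te^{-(t-u)}q_0^{h-1}(u)\,\varphi_j(u-s)\,du,
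\end{equation}
with equality when $j=1$.

We compare $k_h$ with $k_*(t,s)=e^{-(t-s)}q_1(s)$. Fix an integer $\ell\ge\gamma+2$, write $g=\min\{t-s,1\}$, and define
\begin{align*}
\eta(t,s)&=\kappa\,\frac{q_2(s)}{q_1(s)}\int_s^te^{(1-\kappa)(u-s)}q_0(u)\,du\ \le\ \kappa\int_s^tq_0(u)\,du,\\
\varepsilon_h(t)&=\max_{j\le2}\ \sup_{u\le t}\Big(1-\frac{q_j^h(u)}{q_j(u)}\Big).
\end{align*}

\begin{lemma}\label{lem:kernel}
For $h\ge2$ and $0<s<t$,
\[
(1-\varepsilon_{h-1}(t))^2(1+\eta)\le\frac{k_h(t,s)}{k_*(t,s)}\le(1+\eta+Ce^{-s}g^2)(1+\omega),
\]
where $\omega=\omega(t,s)=Cg^\ell s^{-\gamma}\mathbf 1_{\{s\le1\}}$. Moreover, for $h\ge1$,
\begin{equation}\label{eq:eps}
\varepsilon_h(t)\le Ct\qquad\text{and}\qquad\varepsilon_h(t)\le Ce^{Ct}\,\P(H\ge h).
\end{equation}
\end{lemma}

\begin{proof}
If the superscripts on the $q$'s are dropped, the terms $j=0,1$ of $k_h$ add up to $k_*(1+\eta)$. Restoring the superscripts loses at most a factor $(1-\varepsilon_{h-1}(t))^2$. This proves the lower bound.

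For the upper bound, note that $e^{u-s}q_0(u)\le Ce^{-s}$. By \eqref{eq:w}, the terms $j\ge2$ contribute to $k_h/k_*$ at most
\[
Ce^{-s}\sum_{j\ge2}\P(X_1+\dots+X_j\le t-s)\,\frac{q_{j+1}(s)}{q_1(s)} .
\]
By Lemma~\ref{lem:basic}(a), the probability here is at most $Cg^2$ for all $j\ge2$ and at most $Cg^\ell$ for $j\ge\ell$. Lemma~\ref{lem:q} therefore bounds the expression by $Ce^{-s}g^2+\omega$.

The first inequality in \eqref{eq:eps} holds because $q_j^h(u)\ge e^{-f(j)u}$. For the second, consider the following event under $\P$. The first $j\le2$ children of the root are born by time $1$, and they stay childless until time $u+1$. After the last of these births, the root, restarted from degree $j$, reaches height $h$ within time $u$ without an explosion. This event implies $H\ge h$, so
\[
\P(H\ge h)\ge c\,e^{-2(u+1)}\big(q_j(u)-q_j^h(u)\big).
\]
Now divide by $q_j(u)\ge e^{-f(2)u}$.
\end{proof}

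\subsection{Proof of Lemma~\ref{lem:psi}}

Define a decreasing chain by $S_h=t$ and $Q(S_{i-1})=B_iQ(S_i)$ for $i=h,\dots,2$. Here the $B_i$ are independent, and $B_i$ has density $(i-1)x^{i-2}$ on $(0,1)$. Equivalently, $S_1<\dots<S_{h-1}$ are the order statistics of $h-1$ independent points with density $q_1/Q(t)$ on $(0,t)$. Dividing \eqref{eq:rec} by $e^{-t}Q(t)^{h-1}/(h-1)!$ and iterating, we obtain for $1\le r\le h$
\begin{equation}\label{eq:chain}
\psi_h(t)=\E\Big[\psi_r(S_r)\prod_{i=r+1}^h\frac{k_i}{k_*}(S_i,S_{i-1})\Big].
\end{equation}
We write $\eta_i,g_i,\omega_i$ for the values of $\eta,g,\omega$ at $(S_i,S_{i-1})$. Fix an integer $r>2\gamma+2$.

\medskip\noindent{\sc The last $r$ generations.} We claim that
\begin{equation}\label{eq:base}
\sup_{t>0}\psi_r(t)<\infty\qquad\text{and}\qquad\limsup_{t\to0}\psi_r(t)\le1 .
\end{equation}
Split the law of $\vartheta_{r-1}$ according to whether the first $r-1$ births form a path. The part where they do has density at most $s^{r-2}/(r-2)!$. On the other part $\vartheta_{r-1}\ge\sigma_r$, so that part gives mass at most $Cs^r$ to $[0,s]$.

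For $t\le1$, Lemma~\ref{lem:kernel} gives $k_r(t,s)\le1+Ct+Ct^{\gamma+1}s^{-\gamma}$. Integrating against the two parts, we get $\pi_r(t)\le t^{r-1}/(r-1)!+Ct^r$. Since $Q(t)\sim t$ as $t\to0$, this proves \eqref{eq:base} on $(0,1]$. For $t\ge1$ we have $k_r(t,s)\le Ce^{-t}(1+s^{-\gamma})$, because $e^sq_1(s)\le e^sq_0(s)\le C$. Also $\int s^{-\gamma}\pi_{r-1}(s)\,ds<\infty$ by the same splitting. So $\pi_r(t)\le Ce^{-t}$, which completes the proof of \eqref{eq:base}.

\medskip\noindent{\sc The regular factors.} For each $i$,
\begin{equation}\label{eq:reg}
\eta_i+Ce^{-S_{i-1}}g_i^2\le C\int_{S_{i-1}}^{S_i}e^{-u}\,du .
\end{equation}
Hence $\prod_i(1+\eta_i+Ce^{-S_{i-1}}g_i^2)$ is bounded by a constant.

\medskip\noindent{\sc The singular factors.} If $S_{i-1}\le1$, then $g_i\le(Q(S_i)-Q(S_{i-1}))/q_1(2)$. We also have $S_{i-1}\ge Q(S_{i-1})$. Therefore
\[
\omega_i\le C\,Q(S_i)^{\ell-\gamma}(1-B_i)^\ell B_i^{-\gamma}.
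\]
For $i>r$, a Beta integral now gives
\begin{equation}\label{eq:sing}
\E[\omega_i+\omega_i^2\mid S_i,\dots,S_h]\le C\,Q(S_i)/i^2 .
\end{equation}
Since $Q\le\mu$, it follows that $\E\prod_{i>r}(1+\omega_i)^2\le C$. So the random variable inside \eqref{eq:chain} is bounded in $L^2$, uniformly in $h\ge r$ and $t$. This proves the first assertion of the lemma, and with it the bound
\begin{equation}\label{eq:crude}
\P(H\ge h)\le C\mu^{h-1}/(h-1)!.
\end{equation}

\medskip\noindent{\sc The upper limit.} Now take $t=t_h$ and let $h\to\infty$. All limits below are in probability. For fixed $i$ we have $S_i\to0$, so \eqref{eq:sing} and dominated convergence give $\sum_{i>r}\omega_i\to0$.

For fixed $K$, the largest of the gaps $S_i-S_{i-1}$ with $S_{i-1}\le K$ tends to $0$. On these gaps $\eta_i=(\chi(S_{i-1})+o(1))(S_i-S_{i-1})$ uniformly. By \eqref{eq:reg}, the remaining gaps contribute at most $Ce^{-K}$ in total. Hence
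\begin{equation}\label{eq:riem}
\prod_i(1+\eta_i)\to\exp\int_0^\infty\chi=L,\qquad\sum_ie^{-S_{i-1}}g_i^2\to0 .
\end{equation}
This holds whether $i$ starts from $2$ or from $r+1$. Together with \eqref{eq:base} and the $L^2$ bound, it gives $\limsup\psi_h(t_h)\le L$.

\medskip\noindent{\sc The lower limit.} Use \eqref{eq:chain} with $1$ in place of $r$, and the lower bound of Lemma~\ref{lem:kernel}. By \eqref{eq:riem} and Fatou's lemma, it suffices to show that $\sum_{i=2}^h\varepsilon_{i-1}(S_i)\to0$.

Let $I=\lceil\log^2h\rceil$. Since $\E Q(S_I)\le\mu I/h$, we have $IS_I\to0$. The first bound in \eqref{eq:eps} therefore handles the terms $i\le I$. For $i>I$, use the second bound in \eqref{eq:eps}, together with \eqref{eq:crude} and $S_i\le t_h=O(\log h)$. These terms add up to at most $h^C\mu^{I-1}/(I-1)!$, which tends to $0$. \qed

\subsection{Proof of Theorem~\ref{thm:height}(i)}\label{sub:inf}

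If $\tau=\infty$, every label belongs to $T_\infty$. If $\tau<\infty$, then by K\"onig's lemma $T_\infty$ has an infinite path or a node that explodes at time $\tau$. In the second case $\sum_j1/f(j)<\infty$. Under that assumption it suffices to prove the following for each fixed $a$ and $k$: almost surely, some child of $a$ has a descendant $k$ generations below it that is born before $a$ explodes.

Condition on the clocks of $a$. The children $aj$ succeed independently, with probabilities at least $c_k\min\{1,\rho_j(a)\}^k$. By the strong law of large numbers, $\rho_j(a)\ge j/(2f(2j))$ for all large $j$. By hypothesis, $f(2j)\le Cj^{1+1/(2k)}$ for infinitely many $j$. Thus $j\rho_j(a)^k$ is unbounded. As $\rho_j(a)$ decreases in $j$, we get $\sum_j\rho_j(a)^k=\infty$, and the Borel--Cantelli lemma applies. \qed

\section{Late hubs in the super-linear case}\label{sec:super}

In this section $f(x)=(x+1)^p$ with $p>1$. By Lemma~\ref{lem:super}, a node of degree $d$ typically explodes after a further time $s(d)$. The next two lemmas say that a large tree is unlikely to last that long.

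\begin{lemma}\label{lem:key}
Fix $\delta\in(0,1)$, and let $\lambda=(1-\delta)(p-1)d^{-1}\log d$. As $d\to\infty$,
\[
\sup_{u\ge0}\ \E\big[e^{\lambda\xi(u)};\ \rho_0>u+s(d)\big]\le1+o(\lambda).
\]
\end{lemma}

\begin{lemma}\label{lem:last}
Fix $y>0$, and let $d=y\sqrt{n\log n}$. As $n\to\infty$,
\[
\P(\tau-\sigma_n>s(d))\le\exp\Big(-\Big(\frac{p-1}{2y}-o(1)\Big)\sqrt{n\log n}\Big).
\]
\end{lemma}

The constant in Theorem~\ref{thm:hub} arises as
\begin{equation}\label{eq:min}
\min_{y>0}\Big(b_py+\frac{p-1}{2y}\Big)=\sqrt{2(p-1)b_p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hub} for $p>1$: upper bound on the probability]
After time $\sigma_n$, the subtree of $v_n$ evolves independently of the rest of the tree. Let $\tau'$ be the explosion time of the rest. Then
\[
\P(\tau-\sigma_n>s)=\P(\tau>s)\,\P(\tau'-\sigma_n>s).
\]
Since $\P(\tau>s)\to1$ as $s\to0$, Lemma~\ref{lem:last} also holds with $\tau'$ in place of $\tau$.

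If $R=n$, then $\tau'-\sigma_n\ge\rho_0^{(n)}$. Take $y<y'$, and let $d,d'$ be the corresponding multiples of $\sqrt{n\log n}$. By independence and Lemma~\ref{lem:super}(a),
\begin{align*}
\P\big(R=n,\ s(d')<\rho_0^{(n)}\le s(d)\big)&\le F(s(d))\,\P(\tau'-\sigma_n>s(d'))\\
&\le\exp\Big(-\Big(b_py+\frac{p-1}{2y'}-o(1)\Big)\sqrt{n\log n}\Big).
\end{align*}
This remains true for $y=0$ or $y'=\infty$, with the corresponding factor replaced by $1$. Partition $(0,\infty)$ into finitely many intervals, all short except the last, which starts far to the right. By \eqref{eq:min},
\[
\P(R=n)\le\exp\Big(-\big(\sqrt{2(p-1)b_p}-o(1)\big)\sqrt{n\log n}\Big).
\]
Summing over the indices from $n$ onward costs only a polynomial factor.
\end{proof}

We now prove the two lemmas, and then the matching lower bound.

\subsection{Proof of Lemma~\ref{lem:key}}

We have $e^{\lambda\xi(u)}-1\le2\lambda\sum_{j\ge1}e^{\lambda j}\mathbf 1_{\{A_j\le u\}}$ for large $d$. So the expectation is at most
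\begin{equation}\label{eq:expand}
1-F(u)+2\lambda\sum_{j\ge1}e^{\lambda j}\,\P\big(A_j\le u,\ \rho_0>u+s(d)\big).
\end{equation}
We show that the last term is at most $F(u)+o(\lambda)$, uniformly in $u$. Put $J=\lceil\log^2d\rceil$.

\medskip\noindent{\sc Large degrees: $j\ge(1+\delta)d$.} The event in \eqref{eq:expand} forces $\rho_j>s(d)$, which has probability at most $e^{-cj}$. Since $\lambda\to0$, these terms contribute $o(\lambda)$.

\medskip\noindent{\sc Intermediate degrees: $J\le j<(1+\delta)d$.} Let $A'=X_1+\dots+X_{j-1}$. The event forces $A'\le u$ and confines $X_0$ to an interval of length $\rho_j$. The density of $X_0$ is at most $1$, so the event has probability at most $s(j)\,\P(A'\le u)$. With $x=s(J)$, Markov's inequality gives
\[
F(u+3x)\ge\P(A'\le u)\,\P(X_0\le x)\,\P(\rho_j\le2x)\ge\frac x4\,\P(A'\le u).
\]
Define $u_*$ by $F(u_*)=d^{-2}$. By Lemma~\ref{lem:super}(a), $u_*$ has order $(\log d)^{1-p}$, whereas $x$ has order $(\log d)^{2-2p}$. So $x=o(u_*)$. The same lemma then shows that $\log F(u+3x)-\log F(u)=o(\log d)$, uniformly in $u\ge u_*$. For $u<u_*$ we use monotonicity. Altogether,
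\[
\P(A'\le u)\le d^{o(1)}\big(F(u)+d^{-2}\big)
\]
uniformly in $u$ and $j$.

Next, we claim that
\[
\lambda\sum_{J\le j<(1+\delta)d}e^{\lambda j}s(j)\le d^{-c}.
\]
For $j\le d/\log d$ the factor $e^{\lambda j}$ is bounded, and $\lambda\sum_{j\le d}s(j)\le C\lambda\max\{d^{2-p},\log d\}$. For larger $j$ we have $e^{\lambda j}\le d^{(1-\delta^2)(p-1)}$ and $s(j)\le d^{1-p+o(1)}$, while $\lambda d=d^{o(1)}$. This proves the claim. So the intermediate terms contribute at most $F(u)/2+o(\lambda)$.

\medskip\noindent{\sc Small degrees: $j<J$.} These terms contribute at most $4\lambda\sum_{j<J}\P(A_j\le u)$. If $F(u)\ge8\lambda J$, this is at most $F(u)/2$. Otherwise $F(u)\le d^{-1/2}$, so $u\le C(\log d)^{1-p}$. Fix $k$ with $k(p-1)>2$. By Lemma~\ref{lem:basic}(a),
\[
\sum_{j<J}\P(A_j\le u)\le ku+C_kJu^k=o(1).
\]
In this case the contribution is $o(\lambda)$. \qed

\subsection{Proof of Lemma~\ref{lem:last}}

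Fix $\delta\in(0,1)$. Apply Lemma~\ref{lem:key} with $\tilde d=(1+\delta)^{1/(p-1)}d$ in place of $d$, and write $s=s(\tilde d)$. Then $(1+\delta)s=s(d)$. For fixed $t$, define
\[
Z_i=\exp\big(\lambda\xi^{(i)}(t-\sigma_i)\big)\,\mathbf 1\{\sigma_i+\rho_0^{(i)}>t+s\}\quad\text{if }\sigma_i\le t,
\]
and $Z_i=1$ otherwise. Given the clocks of $v_0,\dots,v_{i-1}$, the mean of $Z_i$ is at most $e^{\delta\lambda}$ when $n$ is large. Thus $\E\prod_{i<n}Z_i\le e^{\delta\lambda n}$.

On the event $\{\sigma_n\le t,\ \tau>t+s\}$, the nodes $v_0,\dots,v_{n-1}$ have at least $n$ children at time $t$, and none of them explodes by time $t+s$. There the product is at least $e^{\lambda n}$. Hence
\[
\P(\sigma_n\le t,\ \tau>t+s)\le e^{-(1-\delta)\lambda n}.
\]

If $\tau-\sigma_n>s(d)$ and $\tau\le n$, then this event occurs for some multiple $t\le n$ of $\delta s$. There are polynomially many such $t$. Also $\P(\tau>n)\le Ce^{-cn}$ by Lemma~\ref{lem:basic}(b). Finally,
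\[
\lambda n\sim(1-\delta)(1+\delta)^{-1/(p-1)}\,\frac{p-1}{2y}\sqrt{n\log n},
\]
and $\delta$ is arbitrary. \qed

\subsection{The lower bound}

Fix $y>0$ and $\delta\in(0,1)$, and set
\[
d=y\sqrt{n\log n},\quad s=s(d),\quad d'=\lfloor(1-\delta)d\rfloor,\quad r=\lceil n/d'\rceil,\quad D=\lceil\log_2r\rceil .
\]
Choose $\beta>0$ with $1+2\beta<(1-\delta)^{1-p}$. By Lemma~\ref{lem:super}(b), $\P(\rho_{d'}>(1+2\beta)s)\to1$.

Fix a tree of labels with $r$ leaves and height at most $D$, in which each of the $r-1$ internal nodes has exactly two children. We call its leaves the \emph{rivals}. Let $z$ be the third child of the root, which does not belong to this tree. We impose three conditions.
\begin{enumerate}
\item Every internal node $a$ has $X(a,0),X(a,1)\le1/(2D)$. The node $z$ is born during $[2,2+\beta s]$. The internal nodes have no other children before time $4$.
\item Every rival $a$ gains its $d'$th child during $[2-\beta s,2]$, and $\rho_{d'}(a)>(1+2\beta)s$. No child of $a$ has a subtree that explodes before $a$ does.
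\item $\rho_0(z)\le s$.
\end{enumerate}
Under these conditions, $z$ explodes by time $2+(1+\beta)s$, and the tree outside the subtree of $z$ is still finite at that time. So the hub lies in the subtree of $z$. At least $rd'\ge n$ nodes are born before $z$, so $R\ge n$.

Condition 1 has probability at least $(c/D^2)^r\,cs$, and it ensures that all rivals are born by time $1$. Given their birth times, the rivals satisfy condition 2 independently.

Consider one rival. Given its clocks, the requirement on its children has probability $\Pi=\prod_{j\ge1}q_0(\rho_j)$, where $q_0(u)=\P(\tau>u)$. Fix $k$ with $k(p-1)>1$. By Lemma~\ref{lem:basic}, $1-q_0(u)\le C_ku^k$ and $\sum_j\E\rho_j^k<\infty$. Hence $\Pi>0$ almost surely. Note that $\Pi$ does not depend on $X_0$. If $\rho_1\le1/2$, the requirement on the $d'$th birth asks $X_0$ to lie in a given subinterval of $[0,2]$ of length $\beta s$. So each rival succeeds with probability at least
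\[
e^{-2}\beta s\;\E\big[\Pi;\ \rho_1\le1/2,\ \rho_{d'}>(1+2\beta)s\big]\ge cs .
\]

Condition 3 is independent of the others. Therefore
\[
\P(R\ge n)\ge(cs/D^2)^{r+1}F(s)=\exp\Big(-\Big(b_py+\frac{p-1}{2(1-\delta)y}+o(1)\Big)\sqrt{n\log n}\Big).
\]
Let $\delta\to0$ and use \eqref{eq:min}. This completes the proof of Theorem~\ref{thm:hub} for $p>1$. \qed

\section{Late hubs in the linear and sub-linear cases}\label{sec:sub}

\subsection{The Barab\'asi--Albert tree}

Let $f(x)=x+1$. We first recall a known description of the limiting degrees (see \cite{Mori,PRR}), which is the line-breaking construction of Aldous \cite{Aldous}.

When $v_k$ is born, its weight $f(0)$ is $1$ and the older nodes have total weight $2k$. From then on, the choices between $v_k$ and the older nodes form a P\'olya urn. These urns are independent for different $k$. So the ratios of the degrees converge to the ratios of positive numbers $W_0,W_1,\dots$, and the variables
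\[
(W_0+\dots+W_{k-1})/(W_0+\dots+W_k),\qquad k\ge1,
\]
are independent with laws $\mathrm{Beta}(2k,1)$.

Let $0<x_1<x_2<\cdots$ be a Poisson process of intensity $t\,dt$, and put $x_0=0$. The ratios $x_k/x_{k+1}$ have the same joint law as the variables above. The hub maximizes $W_k$. Hence $R$ is distributed as the index $k$ of the longest gap $(x_k,x_{k+1})$.

Let $G(x,\ell)$ be the event that every open interval of length $x$ inside $[0,\ell]$ contains a point of the process.

\begin{lemma}\label{lem:gaps}
If $x\to0$ and $x\ell\to\infty$, then $-\log\P(G(x,\ell))\sim\pi^2/(3x^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hub} for $p=1$]
Fix $\delta\in(0,1)$, and put $\ell_\pm=(1\pm\delta)\sqrt{2n}$. Except with probability $e^{-cn}$, we have $\ell_-<x_n<\ell_+$. For $y>0$, write $x=yn^{-1/6}$.

Suppose that $G(x,\ell_+)$ occurs and that $(\ell_+,\ell_++x]$ contains no point. Then the longest gap ends after $\ell_+$. The two events are independent, so
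\[
\P(R\ge n)\ge\exp\Big(-\Big(\frac{\pi^2}{3y^2}+(1+\delta)\sqrt2\,y+o(1)\Big)n^{1/3}\Big)-e^{-cn}.
\]

Conversely, suppose that the longest gap starts after $\ell_-$ and has length in $[x,x')$, where $x'=y'n^{-1/6}$. Then $G(x',\ell_-)$ occurs, and some point beyond $\ell_-$ is followed by an empty interval of length $x$. These events are independent, and the second has probability at most $\int_{\ell_-}^\infty te^{-tx}\,dt$. Their joint probability is therefore at most
\[
\exp\Big(-\Big(\frac{\pi^2}{3y'^2}+(1-\delta)\sqrt2\,y-o(1)\Big)n^{1/3}\Big).
\]
Partition the range of $y$ as in Section~\ref{sec:super}, and let $\delta\to0$. Both bounds give the constant
\[
\min_{y>0}\Big(\frac{\pi^2}{3y^2}+\sqrt2\,y\Big)=\Big(\frac{9\pi^2}2\Big)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
First consider a Poisson process of constant intensity $\lambda$. Define $\theta=\theta(\lambda)>0$ by $\int_0^1\lambda e^{(\theta-\lambda)u}\,du=1$. Let $U$ be the renewal measure of the probability density $\lambda e^{(\theta-\lambda)u}$ on $(0,1)$. For $m>1$, decompose according to the last point in $[0,m]$. The probability that no open unit interval in $[0,m]$ is empty equals
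\[
\int_{[m-1,m]}e^{-\theta u}e^{-\lambda(m-u)}\,U(du).
\]
This lies between two constant multiples of $e^{-\theta m}$. In particular, $\theta$ is non-increasing in $\lambda$.

The graph of $\theta$ meets the line $\theta=\lambda+w$ exactly at $\lambda=w/(e^w-1)$. The part of this line that lies under the graph and in the positive quadrant has horizontal extent $|w|/(e^{|w|}-1)$. Therefore
\begin{equation}\label{eq:area}
\int_0^\infty\theta(\lambda)\,d\lambda=2\int_0^\infty\frac{w\,dw}{e^w-1}=\frac{\pi^2}3 .
\end{equation}

Return to the intensity $t\,dt$, and measure length in units of $x$. The intensity at position $u$ becomes $x^2u$. Fix a small $\delta$ and a large multiple $K$ of $\delta$. Consider the blocks $[i\delta/x^2,(i+1)\delta/x^2]$ for $1\le i<K/\delta$. On the $i$th block the intensity lies between $i\delta$ and $(i+1)\delta$. By independence and monotonicity,
\[
\liminf\ \big(-x^2\log\P(G(x,\ell))\big)\ge\sum_i\delta\,\theta((i+1)\delta).
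\]

For the other direction, lengthen each block by one unit and require that it contain no empty unit interval. Also require a point in each interval $(j/2,(j+1)/2)$ with $j/2\le\delta/x^2+1$ or $j/2\ge K/x^2$. Together these events imply $G(x,\ell)$. Harris's inequality gives
\[
\limsup\ \big(-x^2\log\P(G(x,\ell))\big)\le\sum_i\delta\,\theta(i\delta)+2\int_{(0,\delta)\cup(K,\infty)}\big|\log(1-e^{-\lambda/2})\big|\,d\lambda .
\]
Let $\delta\to0$ and $K\to\infty$, and use \eqref{eq:area}.
\end{proof}

\subsection{The sub-linear case}

Let $1/2<p<1$. Here $\tau=\infty$, and every node reaches every degree. The population at time $t$, divided by $e^{\alpha_pt}$, converges almost surely to a finite positive limit \cite{Nerman,JL}. Consequently $\sigma_n/\log n\to1/\alpha_p$ almost surely.

Let $Y_n$ be the variable of Lemma~\ref{lem:sub}(a) for the clocks of $v_n$. The node $v_n$ reaches degree $k$ at time
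\[
\sum_{j<k}\frac1{f(j)}-(Y_n-\sigma_n)+o(1)\qquad(k\to\infty).
\]
The hub reaches every large degree no later than any other fixed node. So $R$ maximizes $Y_n-\sigma_n$. We need to know that the tree is very unlikely to grow too fast.

\begin{lemma}\label{lem:growth}
Fix $\delta\in(0,1/2)$ and $\alpha>\alpha_p$, and let $M=\lceil n^\delta\rceil$. For large $n$,
\[
\P\big(\sigma_n-\sigma_M\le(1-2\delta)\alpha^{-1}\log n\big)\le e^{-cn^{2\delta}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hub} for $p<1$]
Suppose that $R=n$ and that $Y_i>0$ for some $i<M$. Then $Y_n-\sigma_n\ge Y_i-\sigma_i>-\sigma_M$. Hence
\[
\P(R=n)\le\P(Y\le0)^M+e^{-cn^{2\delta}}+\P\big(Y>(1-2\delta)\alpha^{-1}\log n\big).
\]
By Lemma~\ref{lem:sub}(a), the last term dominates. Since $1/(1-p)>1$, summing over the indices from $n$ onward does not change its logarithmic asymptotics. Letting $\delta\to0$ and $\alpha\downarrow\alpha_p$ gives the upper bound on $\P(R\ge n)$.

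For the lower bound, consider the event that $\sigma_n\le(\alpha_p^{-1}+\delta)\log n$ and $\max_{i<n}Y_i\le\delta\log n$. Its probability tends to $1$, by Lemma~\ref{lem:sub}(a) and a union bound, and it is independent of $Y_n$. If it occurs and $Y_n>(\alpha_p^{-1}+2\delta)\log n$, then $Y_n-\sigma_n>Y_i-\sigma_i$ for all $i<n$, so $R\ge n$. Apply Lemma~\ref{lem:sub}(a) and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Put $w_i=e^{-\alpha(\sigma_i-\sigma_M)}$ and $V=\sum_{M<i\le n}w_i$. On the event in question, $V\ge n^{2\delta}/2$.

Let $\Xi_i=\sum_{j\ge1}\exp(-\alpha A_j^{(i)})$. Let $V_0$ be the sum of $e^{-\alpha(\B(a)-\sigma_M)}$ over the children $a$ of $v_0,\dots,v_M$ that are born after $\sigma_M$. Every $v_i$ with $i>M$ is a child of an earlier node, so
\[
V\le V_0+\sum_{M<i\le n}w_i\,\Xi_i .
\]

The degrees in $T_M$ add up to $M$. By lack of memory and Lemma~\ref{lem:sub}(b), $\E e^{V_0/4}\le e^{CM}$.

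Since $\alpha>\alpha_p$, we have $\E\Xi_i<1$. By Lemma~\ref{lem:sub}(b), there are $\nu<1$ and $\theta>0$ with $\E e^{\theta\Xi_i}\le e^{\theta\nu}$. Jensen's inequality then gives $\E e^{\theta w(\Xi_i-\nu)}\le1$ for all $w\in[0,1]$. The weight $w_i$ is determined by the clocks of earlier nodes. Therefore the sum $V_1=\sum_{M<i\le n}w_i(\Xi_i-\nu)$ satisfies $\E e^{\theta V_1}\le1$.

Finally, $(1-\nu)V\le V_0+V_1$. Markov's inequality, applied to $e^{V_0/4}$ and to $e^{\theta V_1}$, gives the result.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:height} gives the tail of the height up to a factor $1+o(1)$, for every non-decreasing kernel under which the height is finite. Theorem~\ref{thm:hub} gives the tail of the birth index of the hub for every power kernel that has a hub, but only on the logarithmic scale. It would be interesting to find the prefactors. It would also be interesting to describe how the three regimes join as $p\to1$.

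We have not treated the number of exceptional nodes in the description of $T_\infty$ in \cite{OS}. Nor have we treated networks in which each new node creates several links. The supermartingales in Lemmas~\ref{lem:last} and~\ref{lem:growth} reveal the nodes in order of birth, so they may extend to that setting. The recursion \eqref{eq:rec}, in contrast, relies on the tree structure.

\appendix
\section{Appendix -- proofs of technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) In both cases, $k$ successive waiting times must each be at most $u$. Given the past, each is exponential with a rate bounded in terms of $k$ and $f$.

(b) Take $\theta=c(j+1)^{p-1}/2$, which is at most $f(i)/2$ for all $i\ge j$. Then
\[
\E e^{\theta\rho_j}=\prod_{i\ge j}\big(1-\theta/f(i)\big)^{-1}\le\exp\Big(2\theta\sum_{i\ge j}\frac1{f(i)}\Big)\le C.
\]
Now apply Markov's inequality.
\end{proof}

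\begin{proof}[Proof of Lemma~\ref{lem:super}]
(a) Comparison with an integral gives, as $\theta\to\infty$,
\[
-\log\E e^{-\theta\rho_0}=\sum_{j\ge1}\log(1+\theta j^{-p})\sim\theta^{1/p}\int_0^\infty\log(1+x^{-p})\,dx .
\]
Integrating by parts, the integral equals $p\int_0^\infty(1+x^p)^{-1}dx=K_p$. The Tauberian theorem yields
\[
-\log F(s)\sim(p-1)(K_p/p)^{p/(p-1)}s^{-1/(p-1)}.
\]
At $s=s(d)$ the right side equals $b_pd$.

(b) We have $\E\rho_j=\sum_{i>j}i^{-p}$, which is at most $s(j)$ and asymptotic to it. Also $\operatorname{Var}\rho_j\le j^{1-2p}=o(s(j)^2)$. This gives the first two claims. For $\theta=aj^p$ with $0<a\le1/2$,
\[
\log\E e^{\theta(\rho_j-\E\rho_j)}\le\theta^2\sum_{i>j}i^{-2p}\le a^2j .
\]
If $j\ge(1+\delta)d$, then $\theta(s(d)-s(j))\ge aj\,((1+\delta)^{p-1}-1)/(p-1)$. Take $a$ small and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
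(a) The terms are independent and centred, with summable variances, so the series converges. As $\theta\to\infty$,
\[
\log\E e^{\theta Y}=\sum_{j\ge1}\big(\theta j^{-p}-\log(1+\theta j^{-p})\big)\sim\theta^{1/p}\int_0^\infty\big(x^{-p}-\log(1+x^{-p})\big)\,dx .
\]
Integrating by parts, the integral equals $p\int_0^\infty x^{-p}(1+x^p)^{-1}dx=K_p$. Now apply the Tauberian theorem.

(b) Since $p<1$, we have $f(j+i)\le\frac\alpha2(i+\beta)$ for all $i\ge0$, with $\beta=C(j+1)$. So the number of births within time $u$, starting from degree $j$, is dominated by a birth process $N(u)$ with these linear rates. Put $w=w(u)=e^{-\alpha u/2}$. The variable $N(u)$ is negative binomial, and $e^{w/2}\le1+2w/3$. Hence
\[
\E e^{wN(u)/2}=\Big(\frac{w}{1-(1-w)e^{w/2}}\Big)^\beta\le3^\beta .
\]
The sum in the statement is dominated by $\int_0^\infty\alpha e^{-\alpha u}N(u)\,du$. One quarter of this integral is the average of $w(u)N(u)/2$ under the probability density $\frac\alpha2e^{-\alpha u/2}$. Jensen's inequality completes the proof.
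\end{proof}

\end{document}
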